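# Bent Domain Walls with Strings and Particles Attached

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct 1/4 BPS D0–F1–D8 solutions of type I′ supergravity with any number of centres, 18 independent charges at each centre, and arbitrary asymptotic positions of the sixteen D8-branes. The D8-branes bend, and all matching conditions hold. The free boundary problem reduces to one Dirichlet problem, whose data are 18 harmonic functions. We prove that this problem is always solvable and classify its solutions. Where strings are present, the charges fix the distribution of D0-branes along them. Where strings are absent, the D0-branes can be fully localized at arbitrary points. The solution of Kallosh, Prokushkin and Shmakova is recovered when the harmonic functions are proportional and the D8-branes lie on the orientifold planes.

---

Some time ago Kallosh, Prokushkin and Shmakova [1] used the bulk & brane action of [2] to stretch 'F1-D0' strings between the two O8-D8 walls of a type I′ vacuum [3]. Their solution, which builds on [4], is separable. It carries one charge per centre, its walls are flat, and its source action has an unusual dilaton dependence. The source was later interpreted as a continuous distribution of D0-branes emitting strings [5].

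The local equations for non-separable solutions were given by Imamura [6]. He also found the conditions for gluing two solutions along a D8-brane, and noted that two given solutions generally fail them. His examples are flat walls between separable solutions, and curved walls in backgrounds whose $B$-field grows with distance. Scale-invariant $AdS_2\times S^7$ solutions were found in [7] and have recently been derived as limits of brane spikes [8]. For strings ending on lower-dimensional D-branes, Lunin [9] showed that the brane profiles are harmonic, and argued for existence in perturbation theory. As far as we know, the only solutions with non-zero Romans mass that have been shown to approach a type I′ vacuum are still the separable ones.

Our aim is to find all solutions of Imamura's form that approach such a vacuum, with no assumption of separability, spherical symmetry or small charge. There are two obstacles.

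- The D8-branes are pulled by the strings. Their positions are unknown, and the matching conditions on them look overdetermined.
- The bulk equation is nonlinear, and its nonlinear term is not integrable near a string. It is therefore not clear which sources are allowed. In linear problems a similar effect delocalizes one brane along another [10].

We set $2\pi l_s=1$ and work on the covering space, with coordinates $t$, $x\in\mathbb R^8$ and $z\sim z+2$. The O8-planes are at $z=0,1$, which can be arranged by a constant rescaling of the coordinates. We write $m=G^{(0)}$ and $G=G^{(2)}=dA+mB$. Up to an overall constant the action is

$$
\begin{aligned}
I={}&\int d^{10}x\sqrt{-g}\Big[e^{-2\phi}\big(R+4(\partial\phi)^2-\tfrac12|H|^2\big)-\tfrac12m^2-\tfrac12|G|^2\Big]+\int m\,dA^{(9)}\\
&-\sum_{\rm walls}\mu\int\Big(e^{-\phi}\sqrt{-\det(g+B)}+A^{(9)}\Big)+I_{F1D0}.
\end{aligned}\tag{1}
$$

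Here $\mu=1$ for each D8-brane and each image, and $\mu=-16$ for each O8-plane. The Born–Infeld vectors have been absorbed in $B$ by a gauge transformation. All our forms contain $dt$, so their wedge products vanish and it is consistent to set $G^{(4)}=0$. With our orientation, the $A^{(9)}$ equation says that $m$ drops by $\mu$ when a wall is crossed towards larger $z$. The $m$ equation determines $A^{(9)}$ by an integration in $z$.

The ansatz is that of [4,6]:

$$
\begin{gathered}
ds^2=-S^{-1}K^{-1/2}dt^2+S^{-1}K^{1/2}dz^2+K^{1/2}dx^2,\qquad e^\phi=S^{-1/2}K^{3/4},\\
A=K^{-1}dt,\qquad B=S^{-1}dt\wedge dz,\qquad \partial_zS=mK .
\end{gathered}\tag{2}
$$

The functions $S$ and $K$ are positive, continuous, piecewise smooth and even in $z$. They are defined for $x\in\Omega=\mathbb R^8\setminus\{x_k\}$, where the $x_k$ are finitely many centres. The D8-branes are graphs $z=Z_a(x)$, $a=1,\dots,16$, and any two walls are either disjoint or coincident. Below, $\nabla$ and $\Delta$ are the flat operators in $x$, and subscripts $i,z$ on scalars denote derivatives. As we check later, the bulk equations reduce to the vanishing of

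$$
E_K=\Delta K+\partial_z^2(SK),\qquad E_S=\Delta S+m\,\partial_z(SK).\tag{3}
$$

The first obstacle is removed by the potential $w=\int_0^zK\,dz'$. (Potentials of this kind also appear in [8,9].) The equation $E_K=0$ says that $\Delta w+\partial_z(SK)$ is independent of $z$. This expression is also odd in $z$, so it vanishes:

$$
\Delta w+\partial_z(S\,\partial_zw)=0,\qquad w(x,0)=0,\qquad w(x,1)=W(x).\tag{4}
$$

The last equality defines $W$. Since $w(x,z+2)=w(x,z)+2W$ and $SK$ is periodic, $W$ is harmonic.

Between two walls, $\partial_zS=mK$ gives $S=mw+c(x)$. By (4), $E_S=\Delta c$ there, so $c$ is harmonic. Continuity of $S$ places a stack of $\mu$ D8-branes at $w=(c_+-c_-)/\mu$. Hence *each D8-brane lies at $w=w_a(x)$, with $w_a$ harmonic*. A D8-brane on an O8-plane has $w_a=0$ or $w_a=W$. Collecting all regions, we find for $0\le z\le1$

$$
S=\mathcal S\big(Y(x),w\big),\qquad \mathcal S(Y,u)=s-\tfrac12\sum_{a=1}^{16}|u-w_a|,\qquad Y=(s,W,w_1,\dots,w_{16}),\tag{5}
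$$

where all 18 components of $Y(x)$ are harmonic on $\Omega$. No free boundary remains in (4)–(5).

The vector $Y(x)$ lies in the convex cone $\mathcal C$ defined by the linear inequalities

$$
0\le w_1\le\dots\le w_{16}\le W,\qquad \mathcal S(Y,0)\ge0,\qquad \mathcal S(Y,W)\ge0 .\tag{6}
$$

By the theorems of Bôcher and Liouville [11], a non-negative harmonic function on $\Omega$ is a non-negative constant plus non-negative poles. Applying this to each inequality in (6) gives

$$
Y(x)=Y_\infty+\sum_kQ_kf_k,\qquad f_k=\frac1{2\pi^4r_k^6},\qquad r_k=|x-x_k|,\qquad Y_\infty,Q_k\in\mathcal C .\tag{7}
$$

The normalization is $\Delta f_k=-\delta^8(x-x_k)$. We call a vector in $\mathcal C$ *regular* if $W$, $\mathcal S(Y,0)$ and $\mathcal S(Y,W)$ are all positive. We always take $Y_\infty$ regular.

To describe the sources, define

$$
\Phi(Y,u)=\int_0^u\mathcal S(Y,u')\,du',\qquad P(Y)=\Phi(Y,W)=W(s-2W)-\tfrac12\sum_a\big(w_a-\tfrac12W\big)^2 .\tag{8}
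$$

On $[0,W]$ the function $\mathcal S(Y,\cdot)$ is concave and non-negative. For $W>0$ it is therefore either positive on $(0,W)$ or identically zero. In the first case the equation

$$
\Phi\big(Y,q_Y(z)\big)=z\,P(Y)\tag{9}
$$

defines a continuous increasing *profile* $q_Y:[0,1]\to[0,W]$. For $W=0$ we put $q_Y=0$. The second case occurs only for the positive multiples of

$$
D:\qquad s=4,\quad W=1,\quad w_1=\dots=w_8=0,\quad w_9=\dots=w_{16}=1 .\tag{10}
$$

We call a centre *bare* if $Q_k=n_kD$ with $n_k>0$. Such a centre will carry D0-branes and no strings.

Our result is the following.

*Choose a regular $Y_\infty$, distinct points $x_k$ and charges $Q_k\in\mathcal C$. At each bare centre choose a positive measure $\nu_k$ of mass $n_k$ on $[0,1]$, and put $q_k(z)=\nu_k([0,z])$. At every other centre put $q_k=q_{Q_k}$.*

*(i) The problem (4), (5), (7) has exactly one solution with $\partial_zw>0$ and with $w/f_k\to q_k$ almost everywhere in $z$ at the bare centres. The functions $S$ and $K=\partial_zw$ are positive, continuous, and smooth up to each wall from both sides.*

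*(ii) As $|x|\to\infty$, the fields tend to the type I′ vacuum $S=\mathcal S(Y_\infty,q_{Y_\infty})$, $K=q_{Y_\infty}'$. As $x\to x_k$,*

$$
w/f_k\to q_k(z),\qquad S/f_k\to N_k(z)\equiv\mathcal S\big(Q_k,q_k(z)\big).\tag{11}
$$

*The convergence is uniform unless the centre is bare, in which case it holds at the continuity points of $q_k$. If $Q_k$ is regular, then also $K/f_k\to q_k'$ uniformly. At a bare centre, $S$ and $K$ extend as positive continuous functions to the part of the line $x=x_k$ outside the support of $\nu_k$.*

*(iii) The fields (2) solve all equations of motion of (1), with the source action (12) below, and preserve eight supercharges.*

*(iv) Every solution of the form (2) with regular $Y_\infty$ is one of these.*

Statements (i) and (ii) are proved in Appendix A. There we also show that every solution has a measure $\nu_k$ at each bare centre. Together with the derivation of (4)–(7), this proves (iv). Supersymmetry is checked in Appendix B. We now turn to the equations of motion.

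The source at each centre consists of ordinary D0-branes with density $dq_k$ and of $N_k(z)$ ordinary strings:

$$
I_{F1D0}=-\sum_k\int_{x=x_k}dt\,\Big[dq_k\,\big(e^{-\phi}\sqrt{-g_{tt}}-A_t\big)+dz\,N_k\big(\sqrt{-g_{tt}g_{zz}}-B_{tz}\big)\Big].\tag{12}
$$

Both brackets vanish for any $S$ and $K$, so the sources feel no force. The $W$-component of $Q_k$ is the number of D0-branes. The $w_a$-component counts those lying below the $a$-th D8-brane. From (5) and (11) we get $dN_k=m\,dq_k$, so that each D0-brane emits $m$ strings, as string creation requires [12].

For the gauge fields, the bulk part of (1) gives

$$
\frac{\delta I_{\rm bulk}}{\delta A_t}=E_K,\qquad \frac{\delta I_{\rm bulk}}{\delta B_{tz}}=E_S,\qquad \frac{\delta I_{\rm bulk}}{\delta B_{ti}}=-\partial_zS_i+mK_i=-Km_i .\tag{13}
$$

The other components vanish. For the metric and dilaton we use the diagonal orthonormal frame, with covariant derivative $D_a$, and define

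$$
\begin{aligned}
\mathcal R_{ab}&=K^{1/2}(R_{ab}+2D_aD_b\phi),\\
\mathcal E_{ab}&=\mathcal R_{ab}-K^{1/2}\Big[\tfrac14H_{acd}H_b{}^{cd}+e^{2\phi}\Big(\tfrac12G_{ac}G_b{}^c-\tfrac14\eta_{ab}(|G|^2+m^2)\Big)\Big],\\
\mathcal D&=K^{1/2}\big(R+4D^2\phi-4(\partial\phi)^2-\tfrac12|H|^2\big).
\end{aligned}\tag{14}
$$

Note that $K^{1/2}=e^{-2\phi}\sqrt{-g}$. Put $\sigma=\ln S$, $\kappa=\ln K$ and $\mathcal LF=\Delta F+\partial_z(S\partial_zF)$. The curvature formulas for a diagonal metric give

$$
\begin{aligned}
\mathcal R^t{}_t&=\tfrac12\mathcal L\sigma+\tfrac14\mathcal L\kappa, &
\mathcal R_{zz}&=\tfrac12\mathcal L\sigma-\tfrac14\mathcal L\kappa-S_{zz}-\tfrac12S\kappa_z^2,\\
\mathcal R_{ij}&=-\tfrac14\delta_{ij}\mathcal L\kappa-\tfrac12\sigma_i\sigma_j-\tfrac12\kappa_i\kappa_j,\quad &
\mathcal R_{iz}&=-\tfrac12S^{1/2}\big(S_{iz}/S+\kappa_i\kappa_z\big),
\end{aligned}\tag{15}
$$

and $\mathcal D=\mathcal R^a{}_a+2\mathcal L\phi+\frac12|\nabla\sigma|^2$. The frame components of the fluxes are

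$$
\big(H_{itz},\ e^\phi G_{it},\ e^\phi G_{zt},\ e^\phi m\big)=K^{-1/4}\big(-\sigma_i,\ -\kappa_i,\ -S^{1/2}(\sigma_z+\kappa_z),\ S^{1/2}\sigma_z\big).\tag{16}
$$

From $S_z=mK$, keeping the derivatives of $m$, we have $S_{zz}=S\sigma_z\kappa_z+Km_z$ and $S_{iz}=S\sigma_z\kappa_i+Km_i$. Therefore

$$
\begin{aligned}
\mathcal L\sigma&=E_S/S-|\nabla\sigma|^2-S\sigma_z^2+Km_z,\\
\mathcal L\kappa&=E_K/K-|\nabla\kappa|^2-S\kappa_z^2-2S\sigma_z\kappa_z-Km_z .
\end{aligned}\tag{17}
$$

When (15)–(17) are inserted in (14), all terms quadratic in first derivatives cancel:

$$
\begin{aligned}
\mathcal E^t{}_t&=\frac{E_S}{2S}+\frac{E_K}{4K}+\frac{Km_z}4, &
\mathcal E_{zz}&=\frac{E_S}{2S}-\frac{E_K}{4K}-\frac{Km_z}4, &
\mathcal E_{iz}&=-\frac{Km_i}{2\sqrt S},\\
\mathcal E_{ij}&=\delta_{ij}\Big(-\frac{E_K}{4K}+\frac{Km_z}4\Big),\quad &
\mathcal D&=-\frac{E_K}{2K}-\frac{Km_z}2 .
\end{aligned}\tag{18}
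$$

The components $\mathcal E_{ti}$ and $\mathcal E_{tz}$ vanish identically. Because $S$ and $K$ are continuous and piecewise smooth, (13) and (18) hold as distributions across the walls. Away from the sources, they show that (4)–(5) imply all the field equations.

Now consider a source whose tension term in the Lagrangian is $-\tau$, with $\delta\tau=\tau(\frac12M^{ab}\delta g_{ab}-\iota\,\delta\phi)$. Here $\iota=1$ for D-branes and O-planes, and $\iota=0$ for strings. The dilaton and Einstein equations require

$$
\mathcal D=\tfrac12\iota\,\tau,\qquad \mathcal E_{ab}=\tau\big(\tfrac14\iota\,\eta_{ab}-\tfrac12M_{ab}\big).\tag{19}
$$

For a wall at $z=Z(x)$, put $p=\nabla Z/\sqrt S$. In the tangent basis $e_t$, $e_i+p_ie_z$, the pull-back of $g+B$ and its inverse are

$$
\begin{pmatrix}-1&p^T\\-p&1+pp^T\end{pmatrix},\qquad \begin{pmatrix}-1-p^2&p^T\\-p&1\end{pmatrix},
$$

and the determinant is $-1$. The symmetric part of the inverse gives

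$$
\tau=\mu K\delta(z-Z),\qquad M^t{}_t=1+p^2,\quad M_{ij}=\delta_{ij},\quad M_{iz}=p_i,\quad M_{zz}=p^2 .\tag{20}
$$

The antisymmetric part adds $\tau Z_i(\delta B_{ti}+Z_i\,\delta B_{tz})$ to the variation of the Lagrangian, where $\delta B$ has coordinate indices.

We compare this with the solution. With $v_a=w-w_a$, equation (5) gives $\Delta S=m\Delta w-\sum_a\delta(v_a)|\nabla v_a|^2$. On a wall, $\nabla v_a=-K\nabla Z$ and $\delta(v_a)=\delta(z-Z)/K$. Using (4), we obtain near each wall

$$
E_K=0,\qquad E_S=-\tau|\nabla Z|^2,\qquad Km_z=-\tau,\qquad Km_i=\tau Z_i .\tag{21}
$$

These terms cancel the wall contribution to the $B$ equations. Inserted in (18), they give

$$
\mathcal E^t{}_t=-\tau\big(\tfrac14+\tfrac12p^2\big),\quad \mathcal E_{zz}=\tau\big(\tfrac14-\tfrac12p^2\big),\quad \mathcal E_{ij}=-\tfrac14\tau\delta_{ij},\quad \mathcal E_{iz}=-\tfrac12\tau p_i,\quad \mathcal D=\tfrac12\tau .
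$$

This is exactly (19) with (20). The O8-planes are the case $p=0$.

The worldvolume equations of the D8-branes need no separate check. A displacement of a wall can be undone by a diffeomorphism, and a variation of its Born–Infeld vector by a gauge transformation of $B$. Coincident branes obey identical equations.

At the centres we define the non-integrable terms by a cutoff $\chi_\varepsilon=\chi(r_k/\varepsilon)$, where $\chi$ vanishes near $0$ and equals $1$ for large argument. Suppose $F/f_k$ is bounded and tends to $a(z)$. Integration by parts, with $\int f_k\,\Delta\chi_\varepsilon\,d^8x=1$, gives

$$
\Delta F=\lim_{\varepsilon\to0}\chi_\varepsilon\Delta F-a(z)\,\delta^8(x-x_k).
$$

We apply this to $w$ and $S$, using (11). In addition to the wall terms we find

$$
E_K=-\sum_kq_k'\,\delta^8(x-x_k),\qquad E_S=-\sum_kN_k\,\delta^8(x-x_k).\tag{22}
$$

These are the $A_t$ and $B_{tz}$ equations with the source (12). For the D0-branes, $\tau=q_k'\delta^8/K$ and $M$ is the projector on $t$. For the strings, $\tau=N_k\delta^8/S$ and $M$ is the projector on $(t,z)$. With these values, (18) and (22) again give (19). As usual for string sources [1,13], this last comparison is between the coefficients of $1/K$ and $1/S$. This completes the check of the equations of motion.

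We describe three consequences.

First, take $n$ D8-branes on one O8-plane and $16-n$ on the other, and let $Y=f(x)Y_\infty$. Then $w=f\,q_{Y_\infty}(z)$ solves (4). Put $y=q_{Y_\infty}(z)$ and $h=\mathcal S(Y_\infty,y)$, which is linear in $y$ with slope $8-n$. After a constant rescaling of the coordinates,

$$
S=fh,\qquad K=f/h,\qquad dz=h\,dy ,
$$

which is the solution of [1]. The unusual factor $e^{-\phi}/\sqrt{g_{yy}}=h$ in their source action is the number of strings per unit D0 density, in agreement with [5]. This solution needs every $Q_k$ to be parallel to $Y_\infty$. Even with only two walls our family is larger, since the values of $S$ on the two walls are independent harmonic functions.

Second, at a centre with strings the source has no hair. Differentiating (9) gives

$$
N_k(z)\,q_k'(z)=P(Q_k),\tag{23}
$$

so $N_k^2$ is piecewise linear in $z$. The distribution of D0-branes is fixed by the charges of that centre. It does not depend on the vacuum or on the other centres. This is a nonlinear counterpart of the delocalization found in [10]. For $P(Q_k)>0$, the $a$-th D8-brane moves from $z=\Phi(Y,w_a)/P(Y)$ evaluated at $Y=Y_\infty$ to the same expression evaluated at $Y=Q_k$. For generic charges the walls are therefore bent.

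Third, at a bare centre $N_k=0$ and $\nu_k$ is free. Taking it to be a sum of point masses gives fully localized D0-branes, with the backreaction on the D8-branes included. Near $x_k$ the functions $w_1,\dots,w_8$ stay bounded, while $w\to\infty$ above the lowest D0-brane. These eight walls therefore pass below all the D0-branes of the centre. Likewise, the other eight pass above them. A D0-brane placed beyond the asymptotic position of a wall drags the wall with it. The created string appears as the electric flux on the bent wall.

To summarize, the solutions of the form (2) that approach a type I′ vacuum correspond one to one to the harmonic functions (7), together with the D0 positions at bare centres. The form $P$ has signature $(1,17)$, like the charge lattice of the dual heterotic string on a circle. The classification is within the ansatz (2), with non-crossing walls, in two-derivative supergravity. The general solution is not in closed form, and string corrections near the centres remain to be studied.

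## Appendix A: Existence and Uniqueness

We write $S(x,u)=\mathcal S(Y(x),u)$. This function is Lipschitz in $u$ with constant $8$. By concavity and (7), $S\ge c>0$ for $0\le u\le W(x)$. Near a bare centre $S$ is also bounded above, because $\mathcal S(D,u)\le0$ for all $u$ and $Y-n_kf_kD$ is bounded. Standard elliptic estimates are quoted from chapters 8 and 9 of [14].

*1. Regularity and positivity.* Let $w$ be a weak solution of (4) with $0\le w\le W$. Since $0$ and $W$ solve the same linear equation, odd reflection of $w$ at $z=0$ and of $w-W$ at $z=1$ extends $w$ to all $z$, with $S$ even.

The De Giorgi–Nash theorem makes $w$, and hence $S$, Hölder continuous. Then $w\in C^{1,\alpha}$, so $S$ is Lipschitz. The equation becomes $\Delta w+Sw_{zz}=-mw_z^2$, which gives $w\in W^{2,p}$ for all finite $p$. The bounds depend only on local bounds for $Y$ and $1/S$.

The function $K=w_z$ is a weak solution of

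$$
\Delta K+\partial_z\big(SK_z+(mK)K\big)=0,
$$

regarded as a linear equation with locally bounded coefficients. If $K\ge0$, the Harnack inequality ([14], Theorem 8.20) gives $K>0$ everywhere, since $\int_0^1K\,dz=W>0$.

Between the walls, $w$ is smooth by Schauder theory. Near a wall we use the partial hodograph method [15]. Let $v=w-w_a$, or $v=w$ or $w-W$ at an O8-plane, and write $z=\zeta(x,v)$. Then

$$
\Delta\zeta-\partial_v\frac{|\nabla\zeta|^2+S}{\zeta_v}=0,\qquad S=S_{\rm wall}(x)+m_\pm v\quad\text{for }\pm v\ge0 .
$$

This equation is elliptic, of divergence form, and smooth in $x$. Repeated differentiation in $x$, with the $C^{1,\alpha}$ estimate, shows that all $x$-derivatives of $\zeta$ are in $C^{1,\alpha}$. Solving the equation for $\zeta_{vv}$ then gives smoothness on each side of $v=0$.

*2. Existence.* Let $\Omega_j=\{|x|<j,\ r_k>1/j\text{ for all }k\}$. On each boundary sphere we impose $w=W(x)g(z)$, with $g$ smooth and non-decreasing from $0$ to $1$. We take $g=z$, except at bare centres. There we take mollifications $g_j\to q_k/n_k$ that agree with $q_k/n_k$ at distance more than $1/j$ from the support of $\nu_k$.

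Given $u\in L^2(\Omega_j\times(0,1))$, truncate it to $[0,W]$ and solve the linear problem (4) with coefficient $S(x,u)$. This map is continuous in $L^2$ and its image is bounded in $H^1$. By Schauder's theorem it has a fixed point $w_j$. Comparison with the solutions $0$ and $W$ gives $0\le w_j\le W$, so the truncation is inactive.

To prove monotonicity we use the sliding method [16]. The shifted function $\tilde w(x,z)=w_j(x,z+b)$ solves the same equation on $\Omega_j\times(0,1-b)$, and $u=w_j-\tilde w\le0$ on the boundary. Test the difference of the two equations with $T=\min(u_+,\delta)/\delta$. On the set $\{0<u<\delta\}$ the two coefficients differ by at most $8\delta$. Hence

$$
\min(1,c)\,\|\partial T\|_{L^2}\le8\,\|\tilde w_z\|_{L^2(\{0<u<\delta\})}\longrightarrow0\qquad(\delta\to0).
$$

By Poincaré's inequality $T\to0$ in $L^2$. Since $T\to1$ where $u>0$, we conclude that $u\le0$. Thus $\partial_zw_j\ge0$.

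By step 1, a subsequence of the $w_j$ converges locally in $C^1$ to a solution on $\Omega\times[0,1]$, and this solution has $K>0$.

*3. Bare centres.* Let $\mathsf G$ be the inverse of $-\partial_z^2$ on $[0,1]$ with Dirichlet conditions, and put $V=\mathsf Gw$. Since $Sw_z=\partial_z\Phi(Y,w)$, equation (4) becomes

$$
\Delta V=\Phi(Y,w)-zP(Y),\qquad V_{zz}=-w,\qquad V|_{z=0,1}=0 .\tag{24}
$$

Near a bare centre $S$ is bounded, so both $V$ and $\Delta V$ are $O(r_k^{-6})$. For each $z$, subtract from $V$ the Newtonian potential of $\Delta V$, which is $O(r_k^{-4})$. What remains is harmonic in a punctured ball and is $O(r_k^{-6})$. Therefore, uniformly in $z$,

$$
V=V_k(z)f_k+O(r_k^{-4}).\tag{25}
$$

The functions $w/f_k$ are bounded and monotone in $z$, and by (25) they converge as distributions to $q=-V_k''$. So $q$ is non-decreasing with values in $[0,n_k]$, and $w/f_k\to q$ at its continuity points. Every solution thus determines a measure of mass $n_k$ on $[0,1]$.

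The solution of step 2 has the prescribed measure. On an annulus $1/j<r_k<r_0$, the function $\mathsf Gw_j-n_kf_k\mathsf Gg_j$ is bounded on both boundary spheres and has Laplacian $O(r_k^{-6})$, uniformly in $j$. Since $\Delta r^{-4}=-8r^{-6}$, the maximum principle bounds it by $Cr_k^{-4}$. Letting $j\to\infty$ gives $V_k=\mathsf Gq_k$.

Next, let $J$ be an interval outside the support of $\nu_k$, on which $q_k/n_k$ is a constant $g_0$. If $J$ contains $0$ or $1$, we reflect as in step 1. The function $v_j=w_j-g_0W$ solves the same linear equation as $w_j$. For large $j$ it vanishes on the inner sphere over any compact part of $J$. Extended by zero, $|v_j|$ is then a subsolution of a uniformly elliptic equation in a full neighbourhood of the line.

We have $|v_j|\le W$, and $W$ is locally in $L^p$ for $p<4/3$. By Theorem 8.17 of [14] and Caccioppoli's inequality, $v_j$ is bounded in $L^\infty$ and in $H^1$ near the line. The line has zero capacity, so the limit $v$ solves the equation across it.

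For bounded $v$, each term $|v+g_0W-w_a|$ in (5) either has no pole or has an argument of fixed sign near $x_k$. The total pole of $S$ has coefficient $n_k\big(4-4g_0-4(1-g_0)\big)=0$. Step 1 therefore applies to $v$ across the line, and $S$ and $K=v_z$ are continuous and positive there.

*4. Other centres, and infinity.* Let $w$ be any solution with $w_z>0$, and consider a sequence of points $\xi_n$ of one of two kinds:

- $\xi_n\to x_k$, a centre that is not bare. Put $\lambda_n=f_k(\xi_n)$, $R_n=|\xi_n-x_k|^2$ and $Q=Q_k$.
- $|\xi_n|\to\infty$. Put $\lambda_n=1$, $R_n=|\xi_n|/2$ and $Q=Y_\infty$.

In both cases $\lambda_nR_n^2\to\infty$, and $Y/\lambda_n\to Q$ uniformly on the ball $|x-\xi_n|\le R_n$. We claim that $V(\xi_n,\cdot)/\lambda_n\to\mathsf Gq_Q$ uniformly. This is immediate if the $W$-component of $Q$ vanishes, so assume that it does not.

Choose $M$ with $0\le V/\lambda_n\le M$ on the balls and $0\le\mathsf Gq_Q\le M$. For $\delta>0$ define

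$$
F_\pm=\pm\big(V/\lambda_n-\mathsf Gq_Q\big)-\delta z(1-z)-M|x-\xi_n|^2/R_n^2 .
$$

These functions are non-positive on the boundary of the ball times $[0,1]$. At a positive maximum of $F_+$ we have $\partial_z^2F_+\le0$ and $\Delta F_+\le0$. By (24) and the homogeneity of $\Phi$, this means

$$
\frac w{\lambda_n}\ge q_Q(z)+2\delta,\qquad \Phi\Big(\frac Y{\lambda_n},\frac w{\lambda_n}\Big)-zP\Big(\frac Y{\lambda_n}\Big)\le\frac{16M}{\lambda_nR_n^2}.
$$

Suppose this happens for infinitely many $n$. A subsequence of the pairs $(z,w/\lambda_n)$ then converges to some $(z_*,u_*)$ with

$$
u_*\ge q_Q(z_*)+2\delta,\qquad \Phi(Q,u_*)\le z_*P(Q)=\Phi\big(Q,q_Q(z_*)\big).
$$

This contradicts the strict monotonicity of $\Phi(Q,\cdot)$. The same argument, with the inequalities reversed, applies to $F_-$. Hence $F_\pm\le0$ for large $n$, and evaluating at $x=\xi_n$ proves the claim.

The functions $w(\xi_n,\cdot)/\lambda_n$ are monotone, their endpoint values converge to those of $q_Q$, and $q_Q$ is continuous. They therefore converge uniformly to $q_Q$. This proves (11), the limit of $S$ following from (5).

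If $Q$ is regular, rescale $x=\xi_n+\lambda_n^{-1/2}x'$. Then $w/\lambda_n$ solves (4) in $(x',z)$ with data $Y/\lambda_n$, which converge smoothly to $Q$ on bounded sets. The $C^{1,\alpha}$ bounds of step 1 are now uniform in $n$, so $K/\lambda_n\to q_Q'$ uniformly. This completes the proof of (ii).

*5. Uniqueness.* Let $w$ and $\tilde w$ be two solutions with the same $Y$ and the same measures $\nu_k$, and put $U=V-\tilde V$. By (24),

$$
\Delta U+\bar S\,U_{zz}=0,
$$

where $\bar S>0$ is the mean of $S(x,\cdot)$ between $w$ and $\tilde w$. By steps 3 and 4, $U=o(f_k)$ at every centre and $U\to0$ at infinity, uniformly in $z$. Also $U=0$ at $z=0,1$.

If $U-\varepsilon\big(1+\sum_kf_k+z(1-z)\big)$ were positive somewhere, it would have an interior maximum. There $\Delta U\le0$ and $U_{zz}\le-2\varepsilon$, which contradicts the equation. Letting $\varepsilon\to0$ gives $U\le0$. By symmetry $U=0$, and so $w=\tilde w$. This proves (i).

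## Appendix B: Killing Spinors

In the conventions of [1,2], the fermion variations are

$$
\begin{aligned}
\delta\lambda&=\big(\Gamma^a\partial_a\phi+\tfrac1{12}H_{abc}\Gamma^{abc}\Gamma_{11}\big)\epsilon+\tfrac14e^\phi\big(5m+\tfrac32G_{ab}\Gamma^{ab}\Gamma_{11}\big)\epsilon,\\
\delta\psi_a&=\big(D_a+\tfrac18\Gamma_{11}H_{abc}\Gamma^{bc}\big)\epsilon+\tfrac18e^\phi\big(m\Gamma_a+\tfrac12G_{bc}\Gamma^{bc}\Gamma_a\Gamma_{11}\big)\epsilon .
\end{aligned}
$$

In this appendix all indices and derivatives refer to the orthonormal frame. We impose the commuting projections

$$
\Gamma^z\epsilon=\epsilon,\qquad \Gamma^t\Gamma_{11}\epsilon=\epsilon,\tag{26}
$$

which imply $\Gamma^{tz}\Gamma_{11}\epsilon=-\epsilon$.

Write $\hat F=\Gamma^i\partial_iF$ and $F'=\partial_zF$. The logarithms of the vielbeins along $t$, $z$ and $x$ are

$$
\alpha=-\tfrac12\sigma-\tfrac14\kappa,\qquad \beta=-\tfrac12\sigma+\tfrac14\kappa,\qquad \gamma=\tfrac14\kappa .
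$$

Using (16) and (26), we obtain

$$
\begin{aligned}
\delta\lambda&=\big[(-\tfrac12+\tfrac12)\hat\sigma+(\tfrac34-\tfrac34)(\hat\kappa+\kappa')+(-\tfrac12+\tfrac54-\tfrac34)\sigma'\big]\epsilon,\\
\delta\psi_t&=\Gamma_t\big[\tfrac12\hat\alpha+\tfrac14\hat\sigma+\tfrac18\hat\kappa+\tfrac12\alpha'+\tfrac14\sigma'+\tfrac18\kappa'\big]\epsilon,\\
\delta\psi_z&=\big(\partial_z-\tfrac12\alpha'\big)\epsilon+\big[-\tfrac12\hat\beta-\tfrac14\hat\sigma+\tfrac18\hat\kappa\big]\epsilon,\\
\delta\psi_i&=\big(\partial_i-\tfrac12\partial_i\alpha\big)\epsilon+\Gamma_i\big[\tfrac12\hat\gamma-\tfrac18\hat\kappa+\tfrac12\gamma'-\tfrac18\kappa'\big]\epsilon .
\end{aligned}
$$

Every square bracket vanishes. Hence $\epsilon=(-g_{tt})^{1/4}\epsilon_0$ is a Killing spinor for each of the eight constant spinors $\epsilon_0$ obeying (26). No derivative of $m$ enters, so this holds across the walls.

It remains to check the bent D8-branes. Let $\tan\theta=|p|$, and let $n$ and $u$ be the unit normal and the unit tangent in the plane spanned by $e_z$ and $p$. The pull-back of $B$ is an electric field $B_{tu}=\sin\theta$. Since $\Gamma^z=\cos\theta\,\Gamma^n+\sin\theta\,\Gamma^u$, the projections (26) give

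$$
\frac{\Gamma^n\big(1+B_{tu}\Gamma^{tu}\Gamma_{11}\big)}{\sqrt{1-B_{tu}^2}}\,\epsilon=\epsilon .
$$

This is the $\kappa$-symmetry condition for a D8-brane with an electric field, and it agrees with the relation between tilt and field found in [6]. The walls therefore preserve the same eight supercharges.

## References

[1] R. Kallosh, S. Prokushkin and M. Shmakova, *Domain walls with strings attached*, hep-th/0107097.

[2] E. Bergshoeff, R. Kallosh, T. Ortín, D. Roest and A. Van Proeyen, *New formulations of D=10 supersymmetry and D8-O8 domain walls*, hep-th/0103233.

[3] J. Polchinski and E. Witten, *Evidence for heterotic–type I string duality*, hep-th/9510169.

[4] B. Janssen, P. Meessen and T. Ortín, hep-th/9901078; M. Massar and J. Troost, hep-th/9901136.

[5] E. Bergshoeff, U. Gran, R. Linares, M. Nielsen and D. Roest, *Domain walls and the creation of strings*, hep-th/0303253.

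[6] Y. Imamura, *1/4 BPS solutions in massive IIA supergravity*, hep-th/0105263.

[7] G. Dibitetto and A. Passias, *AdS₂×S⁷ solutions from D0–F1–D8 intersections*, arXiv:1807.00555. For global solutions with D8-branes see also arXiv:2503.23227.

[8] I. Bena, R. Dulac, D. Toulikas and N. P. Warner, *Scaling brane intersections: CFT's from multi-dimensional spikes*, arXiv:2612.23138.

[9] O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396.

[10] D. Marolf and A. Peet, *Brane baldness vs. superselection sectors*, hep-th/9903213.

[11] S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer (2001), chapter 3.

[12] U. Danielsson, G. Ferretti and I. R. Klebanov, hep-th/9705084; O. Bergman, M. R. Gaberdiel and G. Lifschytz, hep-th/9705130 and hep-th/9711098.

[13] A. Dabholkar, G. Gibbons, J. A. Harvey and F. Ruiz Ruiz, Nucl. Phys. B340 (1990) 33.

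[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (2001).

[15] D. Kinderlehrer and L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977) 373.

[16] H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991) 1. For the truncation argument see M. Chipot and G. Michaille, Ann. Scuola Norm. Sup. Pisa 16 (1989) 137.
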